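\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=magenta,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheoremstyle{upright}{\bigskipamount}{\bigskipamount}{}{}{\bfseries}{:}{.5em}{}
\theoremstyle{upright}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\pf}{\noindent{\bf Proof: }}
\newcommand{\pstep}{\noindent{\bf Proof. Step 1: }}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1: }}
\newcommand{\epf}{~\rule{5pt}{5pt}\par\medskip}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\calo}{{\mathcal O}}
\newcommand{\G}{{\mathcal G}}
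\newcommand{\F}{{\mathcal F}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\n}{{\mathfrak n}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\an}{{\rm an}}
\newcommand{\arrow}{\longrightarrow}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\coker}{\operatorname{coker}}
\renewcommand{\phi}{\varphi}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\begin{center}
{\Large\bf Invariance of tensors and cohomology\\[2mm]
on LCK manifolds with potential}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $M$ be a compact LCK manifold with potential, embedded in a linear
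Hopf manifold, and $\G$ the Zariski closure of the deck group. Ornea and
Verbitsky showed that $\G$, which contains the Lee flow when $M$ is
Vaisman, fixes all holomorphic tensors. We prove that $\G$ acts trivially
on the cohomology of every tensor bundle in every degree. The same holds,
for suitable lifts, for every coherent sheaf to which the Lee field can be
lifted at all. This covers all holomorphic vector bundles if
$\dim M\geq 3$, and exactly those with $\ch_2=0$ if $\dim M=2$.
Conversely, an automorphism of $M$ comes from $\G$ if and only if it
preserves the isomorphism classes of these bundles, and if and only if it
fixes all meromorphic tensors. An example shows that holomorphic tensors
do not suffice for this converse.
\end{abstract}

\tableofcontents

\section{Introduction}

Submanifolds of Hopf manifolds are never K\"ahler in dimension at least
two, yet much of their geometry is governed by an algebraic group.
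A {\bf linear Hopf manifold} is a quotient
$H=(\C^N\setminus 0)/\langle A\rangle$ by an invertible linear
contraction. Its submanifolds are {\bf LCK (locally conformally K\"ahler)
manifolds with potential}, and for diagonalizable $A$ one obtains the
{\bf Vaisman manifolds} (Subsection \ref{ss:lck}). Let $M\subset H$ be a
submanifold of dimension $n\geq2$. The Zariski closure $\G$ of
$\Z=\langle A\rangle$ in $\GL(N,\C)$ acts on $M$. Its Lie algebra
contains a distinguished vector field without zeros, which we call
{\bf the Lee field}; on a Vaisman manifold it is the usual Lee field, up
to a constant.

L. Ornea and M. Verbitsky proved that the holomorphic sections of the
{\bf tensor bundles} $B=(\Omega^1M)^{\otimes k}\otimes TM^{\otimes l}$
are $\G$-invariant, and in particular Lee and anti-Lee invariant when $M$
is Vaisman (\cite[Proposition 3.3, Theorem 5.1]{OV:tensors}). Vector
fields and forms on Vaisman manifolds, including the groups
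$H^q(M,\Omega^pM)$, had been treated by K. Tsukada (\cite{Tsukada}).
Holomorphic tensors on products of algebraic cones were recently studied
by V. Marchidanu (\cite{Marchidanu}).

For other bundles, M. Verbitsky showed that the Lee flow lifts to every
stable bundle on a Vaisman manifold of dimension at least 3
(\cite{V:elliptic,V:Hopf}; see also \cite{Golota}). In \cite{OV:sheaves},
Ornea and Verbitsky obtained a GAGA theorem for reflexive sheaves which
are equivariant under a contraction.

In this paper we determine how far the invariance extends: in the
cohomological degree, in the coefficients, and in the group.

First, {\em $\G$ acts trivially on $H^q(M,B)$ for every tensor bundle $B$
and every $q$}.

Second, let $\F$ be any coherent sheaf on $M$. To speak of Lee invariance
of its cohomology, one needs some lift of the Lee field to $\F$. We prove
that nothing else is needed: {\em if such a lift exists, then all
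elements of $\G$ have lifts which are functorial in $\F$ and act
trivially on $H^q(M,\F)$ for every $q$}. The condition holds for all
reflexive sheaves when $n\geq 3$. For a vector bundle on a surface it is
equivalent to $\ch_2=0$. These statements form Theorem \ref{main}.

Third, the group cannot be enlarged. {\em An automorphism of $M$ belongs
to $\G/\Z$ if and only if it preserves the isomorphism class of each of
the above bundles, and if and only if it fixes every meromorphic tensor}
(Theorem \ref{converse}). One might expect $\G/\Z$ to be also the kernel
of the action on holomorphic tensors, or at least on the cohomology of
all tensor bundles. This is false, already for Vaisman threefolds
(Example \ref{scroll}).

One case of Theorem \ref{main} has a short proof. If $M$ is Vaisman and
$B$ is a tensor bundle, the complex Lee flow acts on $H^q(M,B)$
holomorphically and by isometries, hence trivially by Liouville's
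theorem. This argument needs invariant metrics on $M$ and on $B$. When
$A$ is not diagonalizable, $\G/\Z$ is isomorphic to $(\C^*)^r$ and has
faithful holomorphic representations, so the structure of the group gives
no information. We argue instead by dimension shifting. Every cohomology
class of positive degree is killed by a nowhere vanishing section of a
flat bundle (Proposition \ref{efface}), and this reduces the problem to
invariant vectors in finite-dimensional representations of $\Z$.

As an application of the case $q=1$, we show that the maximal compact
subgroup of $\G/\Z$ acts on all small deformations of $M$
(Theorem \ref{deform}).

\section{Preliminaries}

\subsection{LCK manifolds with potential}\label{ss:lck}

A general reference is \cite{OV:book}. A Hermitian manifold $(M,\omega)$
is {\bf LCK} if $d\omega=\theta\wedge\omega$ with $\theta$ closed. The
metric is then conformal to a K\"ahler metric on a covering. It is
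{\bf LCK with potential} if this K\"ahler metric has a positive global
potential which the deck transformations multiply by constants, and
{\bf Vaisman} if $\theta$ is non-zero and parallel.

A compact LCK manifold with potential of dimension at least 3 embeds in a
linear Hopf manifold (\cite{OV:potential}), and a compact Vaisman
manifold embeds in one with $A$ diagonalizable
(\cite[Theorem 4.9]{OV:Lee}). For the remaining surfaces with potential,
the embedding follows from the global spherical shell conjecture
(\cite[Theorem 5.6]{OV:Riesz}), a proof of which was announced in
\cite{GSS}. We do not use this. As in \cite{OV:tensors}, in that case the
embedding is part of the hypothesis.

Thus, {\em throughout the paper, $M$ is a connected closed submanifold of
dimension $n\geq 2$ in $H=(\C^N\setminus0)/\langle A\rangle$}, where the
eigenvalues of $A$ satisfy $0<|\alpha_i|<1$. Let
$\pi:\C^N\setminus 0\arrow H$ be the projection and
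$\tilde M=\pi^{-1}(M)$. The components of $\tilde M$ are non-compact, so
they have non-trivial stabilizers in $\langle A\rangle$. Replacing $A$ by
a power and $\C^N$ by a subspace, we assume that $\tilde M$ is connected
and spans $\C^N$. We also assume $N\geq3$; a Hopf surface is re-embedded
by $z\mapsto(z,z^2)\in\C^2\oplus\operatorname{Sym}^2\C^2$. Sheaves on $M$
are identified with their direct images on $H$.

\subsection{The Zariski closure and the Lee field}

An automorphism $\gamma$ of a vector space $V$ is {\bf locally finite} if
$V$ is a union of finite-dimensional invariant subspaces. Then $V$ is the
direct sum of the {\bf root spaces}
$V_\lambda=\bigcup_k\ker(\gamma-\lambda)^k$. Let
\[ \Gamma:=\Hom(\C^*,\C^*)\times\C, \]
where the homomorphisms need not be continuous. This is the well-known
pro-algebraic completion of $\Z$. An element $g=(\chi,s)$ acts on
$V_\lambda$ as
\[ \chi(\lambda)\exp\big(s\log(\lambda^{-1}\gamma)\big). \]
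This action commutes with $\gamma$-equivariant linear maps, is compatible
with tensor products, and fixes all $\gamma$-invariant vectors.

Write the Jordan decomposition of $A$ as $A=A_se^{\n}$, with $\n$
nilpotent. Then $g$ acts on $(\C^N,A)$ as $A_g=\chi(A_s)e^{s\n}$. The
Zariski closure $\G$ is the product of $\{e^{s\n}\}$ and the group of
diagonal matrices whose entries satisfy all multiplicative relations
between the $\alpha_i$. Characters of subgroups of $\C^*$ extend to
$\C^*$, because $\C^*$ is divisible. Therefore
$\G=\{A_g\ |\ g\in\Gamma\}$.

\begin{definition}
The {\bf Lee flow} is $A_{g_t}$, $t\in\C$, where $g_t=(|\cdot|^t,0)$. Its
generator is the {\bf Lee field}
$\xi=\sum\log|\alpha_i|\,z_i\,\partial/\partial z_i$, written in an
eigenbasis of $A_s$. A {\bf Lee derivation} of a coherent sheaf $\F$ on
$H$ is a $\C$-linear sheaf endomorphism $D$ such that
$D(f\sigma)=\xi(f)\sigma+fD\sigma$.
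\end{definition}

The field $\xi$ has no zeros on $H$. For a vector bundle, a Lee
derivation is the same as a holomorphic lift of the Lee flow. If $A$ is
diagonalizable, the flow of $\xi$ on $M$ is the group generated by the
Lee and anti-Lee fields of any Vaisman metric
(\cite[proof of Theorem 5.1]{OV:tensors}).

\begin{remark}
The dual of the Lee form of an arbitrary LCK metric cannot replace $\xi$,
even when it is holomorphic (compare \cite{MMP}). Take $A=\frac12\Id$ and
divide the flat metric by $\sum a_i|z_i|^2$, with $a_i>0$. The dual field
is proportional to the real part of $\sum a_iz_i\,\partial/\partial z_i$,
and it does not preserve $z_1\partial/\partial z_2$ when $a_1\neq a_2$.
\end{remark}

\subsection{Extension of sheaves and Hermitian-Einstein metrics}

We shall use the following classical results.

\begin{theorem}\label{extension}
(\cite[Th\'eor\`eme 1]{Serre}, \cite{FG}, \cite{Siu})
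Let $X$ be a normal complex space of pure dimension $d\geq2$,
$j:X_0\hookrightarrow X$ the complement of a finite set, and $\E$ a
reflexive coherent sheaf on $X_0$. If $d\geq3$, or if $\E$ has some
coherent extension to $X$, then $j_*\E$ is coherent.
\end{theorem}

\begin{theorem}\label{Deligne}
(\cite[II.5]{Deligne})
A flat bundle on the complement of a normal crossing divisor in a complex
manifold has a unique extension to a vector bundle on which the
connection has logarithmic poles, and the eigenvalues of the residues
have real parts in $[0,1)$.
\end{theorem}

\begin{theorem}\label{Buchdahl}
(\cite{Buchdahl})
On a compact complex surface with a Gauduchon metric, a stable bundle of
degree zero admits a Hermitian metric with anti-self-dual Chern
curvature.
\end{theorem}

For a coherent sheaf on a compact surface we regard
$\ch_2=\frac12c_1^2-c_2$ as a rational number. It is additive in exact
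sequences, and equals the length for a sheaf with finite support
(\cite{AH}).

\section{Cohomology of algebraic sheaves on Hopf manifolds}

The aim of this section is Theorem \ref{trivial}, which is the invariance
statement for sheaves defined by polynomial data.

\subsection{Algebraic sheaves and flat bundles}

Let $S=\bigoplus_dS_d$ be the polynomial ring of $\C^N$, graded by
degree, with $\gamma f=f\circ A$. Then $gf=f\circ A_g$ for $g\in\Gamma$.
By a {\bf representation} we mean a finite-dimensional vector space with
an automorphism, also denoted by $\gamma$.

\begin{definition}
A {\bf $\gamma$-module} is a finitely generated $S$-module $P$ with a
locally finite automorphism $\gamma$ such that
$\gamma(fp)=\gamma(f)\gamma(p)$. It is {\bf free} if $P=V\otimes S$ for a
representation $V$. The sheaf $P\otimes_S\calo_{\C^N}$ is
$A$-equivariant, and descends to a coherent sheaf $P^\an$ on $H$. A sheaf
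isomorphic to some $P^\an$ is called {\bf algebraic}.
\end{definition}

The $\gamma$-modules form an abelian category, in which every object is a
quotient of a free one. It is closed under $\otimes_S$ and $\Hom_S$; for
the latter, note that $\Hom_S(P,Q)\subset V^*\otimes Q$ if $V$ generates
$P$. The functor $P\mapsto P^\an$ is exact and commutes with both
operations. We write $\underline V$ for the flat bundle
$(V\otimes S)^\an$, and $L_\mu$ for $\underline V$ when $V=\C$ and
$\gamma=\mu$.

The multiplication $S\otimes P\arrow P$ commutes with $\gamma$, hence
with $\Gamma$. Therefore the formulas
\begin{align*}
g(p\otimes f)&=gp\otimes(f\circ A_g),\\
D_P(p\otimes f)&=\log|\lambda|\,p\otimes f+p\otimes\xi(f)
\qquad(p\in P_\lambda)
\end{align*}
define an action of $\Gamma$ on $P^\an$ covering its action on $H$, and a
Lee derivation $D_P$, which generates the action of $g_t$. The induced
operators on $H^q(H,P^\an)$ commute with the maps defined by morphisms of
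$\gamma$-modules, and with the connecting homomorphisms of short exact
sequences of $\gamma$-modules.

Fix a Hermitian norm on $\C^N$ with $\rho:=\|A\|<1$. If $f$ is a
holomorphic function or vector-valued map on a ball $U$ centered at $0$,
vanishing to order at least $k$ at $0$, the Schwarz lemma gives
\begin{equation}\label{Schwarz}
\sup_U|f\circ A|\leq\rho^k\sup_U|f|.
\end{equation}
The next lemma goes back to Haefliger and Mall (\cite{Haefliger,Mall}).

\begin{lemma}\label{flat}
Let $V$ be a representation.
\begin{description}
\item[(i)] $H^0(H,\underline V)$ and $H^1(H,\underline V)$ are,
functorially in $V$, the kernel and the cokernel of $\gamma-1$ on the
root space $(V\otimes S)_1$.
\item[(ii)] If all eigenvalues of $\gamma$ on $V$ have absolute value
$\geq1$, then $H^q(H,\underline V)=0$ for all $q\geq2$.
\end{description}
\end{lemma}

\pf Put $C^q=V\otimes H^q(\C^N\setminus0,\calo)$. The $\Z$-covering $\pi$
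gives the exact sequence
\begin{equation}\label{covering}
\cdots\arrow H^q(H,\underline V)\arrow C^q\xrightarrow{\gamma-1}C^q
\arrow H^{q+1}(H,\underline V)\arrow\cdots
\end{equation}
Here $C^q=0$ for $0<q<N-1$, and $C^0$ is the space of entire maps
$\C^N\arrow V$. It is the direct sum of the polynomials of degree $<k$
and the maps vanishing to order $\geq k$. For large $k$, the operator
$1-\gamma$ is invertible on the second summand, since $\sum\gamma^j$
converges on every ball by \eqref{Schwarz}. This proves (i), and also
(ii) for $q\leq N-2$.

For $q=N-1,N$ we use Serre duality. We have $K_H=L_{\det A}$, so that
$\underline V^*\otimes K_H=\underline{V'}$, where all eigenvalues of
$\gamma$ on $V'\otimes S$ have absolute value $<1$. By (i), this bundle
has $H^0=H^1=0$.\epf

\subsection{Invariance of cohomology classes}

\begin{definition}
A {\bf test map} is a $\gamma$-invariant element $w\in W\otimes S$, where
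$W$ is a representation, such that the polynomial map $w:\C^N\arrow W$
has no zeros outside the origin.
\end{definition}

A test map defines a morphism $w:P\arrow W\otimes P$, natural in the
$\gamma$-module $P$. The associated map of sheaves is injective, because
$w:\calo_H\arrow\underline W$ is locally split. The tensor product of two
test maps is a test map.

\begin{proposition}\label{efface}
Let $P$ be a $\gamma$-module and $c\in H^q(H,P^\an)$. There exists a test
map $w$ such that the class $wc\in H^q(H,(W\otimes P)^\an)$ vanishes if
$q>0$, and is given by a $\gamma$-invariant element of $W\otimes P$ if
$q=0$.
\end{proposition}

\pstep Suppose that $P=V\otimes S$ is free. For $q=0$ we can take $w=1$,
by Lemma \ref{flat} (i).

For $q\geq2$, take $W=S_d^*$, and let $w\in S_d^*\otimes S_d$ be the
identity. This is a test map. For large $d$, all eigenvalues of $\gamma$
on $W\otimes V$ have absolute value $\geq1$, and Lemma \ref{flat} (ii)
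applies.

For $q=1$, represent $c$ by $x\in V\otimes S$ with $(\gamma-1)^kx=0$. Let
$W$ be a unipotent Jordan block of size $k+1$ with cyclic vector $e$. The
non-zero invariant vector $w=(\gamma^{-1}-1)^ke$ is a constant test map.
Modulo the image of $\gamma-1$ on $W\otimes(V\otimes S)_1$, one has
$\gamma^{-1}u\otimes y\equiv u\otimes\gamma y$. Hence
$w\otimes x\equiv e\otimes(\gamma-1)^kx=0$.

\step2 For general $P$ we use descending induction on $q$, the case $q>N$
being trivial. Choose an exact sequence
$0\arrow P_1\arrow F\arrow P\arrow0$ with $F$ free. By induction, the
image of $c$ in $H^{q+1}(H,P_1^\an)$ is killed by a test map $w$. Tensor
the sequence with $W$. By naturality of the connecting homomorphism, $wc$
is the image of a class $c'\in H^q(H,(W\otimes F)^\an)$. Step 1 gives a
test map $w'$ for $c'$, and $w'\otimes w$ has the required property
for $c$.\epf

\begin{theorem}\label{trivial}
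For every $\gamma$-module $P$ and every $q$, the group $\Gamma$ acts
trivially on $H^q(H,P^\an)$, and $D_P$ acts as zero.
\end{theorem}

\pf Let $\Delta$ be either $g-\Id$, for some $g\in\Gamma$, or the
operator induced by the Lee derivation. Take $c\in H^q(H,P^\an)$, and
choose $w$ by Proposition \ref{efface}.

If $q=0$, then $\Delta(wc)=0$, because $\gamma$-invariant elements of a
$\gamma$-module are killed by $\Delta$. Thus $w\Delta c=0$, and
$\Delta c=0$ since $w$ is injective on sections.

If $q>0$, let $P'$ and $Q$ be the image and the cokernel of
$w:P\arrow W\otimes P$. The morphism $P\arrow P'$ induces an isomorphism
of sheaves. Since $wc=0$, we have $c=\delta c'$ with
$c'\in H^{q-1}(H,Q^\an)$, where $\delta$ is the connecting homomorphism
of $0\arrow P'\arrow W\otimes P\arrow Q\arrow 0$. By induction on $q$,
$\Delta c=\delta\Delta c'=0$.\epf

\begin{corollary}\label{functorial}
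Every morphism of coherent sheaves $P^\an\arrow Q^\an$ is
$\Gamma$-equivariant. In particular, the action of $\Gamma$ on an
algebraic sheaf does not depend on the choice of a $\gamma$-module.
\end{corollary}

\pf Apply Theorem \ref{trivial} to $\Hom_S(P,Q)$, with $q=0$. The
evaluation $\Hom_S(P,Q)\otimes_SP\arrow Q$ is a morphism of
$\gamma$-modules, so invariant sections are equivariant morphisms.\epf

\subsection{Constructions of algebraic sheaves}

\begin{proposition}\label{abelian}
Kernels and cokernels of arbitrary morphisms between algebraic sheaves
are algebraic, and so are extensions of algebraic sheaves.
\end{proposition}

\pf Let $F$ be a free $\gamma$-module and $Q$ any $\gamma$-module. Then
\[ \Ext^q(F^\an,Q^\an)=H^q(H,\Hom_S(F,Q)^\an). \]
Multiplication by a test map $w$ corresponds to the pullback along the
contraction $W^*\otimes F\arrow F$, which is surjective on sheaves.

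Given $\phi:P^\an\arrow Q^\an$, write $P$ as a quotient of a free module
and apply Proposition \ref{efface} with $q=0$. We obtain a free $F$ and
morphisms of $\gamma$-modules $u:F\arrow P$, $v:F\arrow Q$ such that
$u^\an$ is surjective and $\phi u^\an=v^\an$. Then
$\coker\phi=(\coker v)^\an$ and $\ker\phi=(u(\ker v))^\an$.

Given an extension $0\arrow Q^\an\arrow\E\arrow P^\an\arrow0$, the case
$q=1$ yields a surjection $F^\an\arrow P^\an$ which lifts to $\E$. The
kernel of the resulting surjection $F^\an\oplus Q^\an\arrow\E$ is
isomorphic to $\ker(F^\an\arrow P^\an)$. Hence $\E$ is the cokernel of a
morphism of algebraic sheaves.\epf

The next statement is a form of the GAGA principle of \cite{OV:sheaves}.
We include a proof, since we apply it to sheaves which are not reflexive.
It uses the finite-dimensional root spaces of a contraction, as in
\cite{OV:potential,OV:Riesz}.

\begin{proposition}\label{GAGA}
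Let $\F$ be a coherent sheaf on $H$. If $\pi^*\F$ extends to an
$A$-equivariant coherent sheaf $\hat\F$ on $\C^N$, then $\F$ is
algebraic.
\end{proposition}

\pstep Let $e_1,\dots,e_r$ be a minimal system of generators of the stalk
$\hat\F_0$, and write $\gamma e_i=\sum_ja_{ji}e_j$. The matrix $a$ is
holomorphic and bounded on a small ball $U$, and $a(0)$ is invertible.
Let $X$ be the Banach space of bounded holomorphic maps $U\arrow\C^r$,
and $X_k\subset X$ the subspace of maps vanishing to order $\geq k$ at
$0$. The map $X\arrow\hat\F_0$, $f\mapsto\sum f_ie_i$, intertwines
$Tf:=a\cdot(f\circ A)$ with $\gamma$.

Let $p$ be the characteristic polynomial of $a(0)$. Since $p(0)\neq0$,
\eqref{Schwarz} shows that $p(T)$ is invertible on $X_k$ for large $k$.
As $X/X_k$ is finite-dimensional, for large $m$ we have
$X=\ker p(T)^m\oplus p(T)^mX$, and the first summand is
finite-dimensional. It surjects onto $X/X_1$, because
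$p(T)X\subset X_1$. By Nakayama's lemma, its image $V\subset\hat\F_0$ is
a representation which generates $\hat\F_0$.

\step2 We obtain a surjection $V\otimes\calo\arrow\hat\F$ over a small
ball $U'$, commuting with $\gamma$. It extends by equivariance to
$\C^N=\bigcup_mA^{-m}U'$. Applying the same argument to its kernel, we
present $\hat\F$ as the cokernel of an equivariant map
$V'\otimes\calo_{\C^N}\arrow V\otimes\calo_{\C^N}$. By
Lemma \ref{flat} (i), this map is polynomial.\epf

\begin{remark}\label{ideal}
By the Remmert-Stein theorem, $\tilde M\cup\{0\}$ is analytic in $\C^N$.
Hence the ideal sheaf $\I_M$ is algebraic. The proof of
Proposition \ref{abelian}, applied to $\I_M\arrow\calo_H$, shows that
$\calo_M=R^\an$, where $R$ is the quotient of $S$ by a $\gamma$-invariant
ideal. In particular, we recover the fact that $\G$ preserves $M$.
\end{remark}

\section{Sheaves with a Lee derivation}

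We now prove that Theorem \ref{trivial} applies to every coherent sheaf
with a Lee derivation. In this section $Z\subset H$ is an irreducible
subvariety of dimension $d\geq1$, and $\nu:Y\arrow Z\subset H$ is its
normalization.

\begin{lemma}\label{pushforward}
Let $\E$ be a reflexive coherent sheaf on $Y$. Assume that $d\geq3$, or
that $Y$ is smooth and $\E$ is a vector bundle with a flat holomorphic
connection. Then $\nu_*\E$ is algebraic.
\end{lemma}

\pf The set $\pi^{-1}(Z)\cup\{0\}$ is analytic, by the Remmert-Stein
theorem. Let $\hat Y$ be its normalization, and
$j:\tilde Y\hookrightarrow\hat Y$ the complement of the finite fiber over
$0$. Then $A$ acts on $\hat Y$, and $Y=\tilde Y/\langle A\rangle$. Denote
by $\tilde\E$ the pullback of $\E$ to $\tilde Y$. It suffices to extend
$\tilde\E$ to an equivariant coherent sheaf on $\hat Y$, since we can
then apply Proposition \ref{GAGA} to its direct image on $\C^N$.

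If $d\geq3$, take $j_*\tilde\E$ (Theorem \ref{extension}). If $d=2$,
choose a resolution of $\hat Y$ in which the complement of $\tilde Y$ is
a normal crossing divisor. The direct image of the extension given by
Theorem \ref{Deligne} is a coherent extension of $\tilde\E$ to $\hat Y$,
so $j_*\tilde\E$ is again coherent. If $d=1$, then $\hat Y$ is smooth,
and the extension of Theorem \ref{Deligne} is equivariant by
uniqueness.\epf

On surfaces, the extension theorem has to be replaced by a curvature
argument. Twisting a stable bundle to degree zero is borrowed from
\cite{V:elliptic,V:Hopf}.

\begin{proposition}\label{surface}
Assume that $Y$ is a smooth surface, and let $\E$ be a torsion-free
coherent sheaf on $Y$. Then $\ch_2(\E)\leq0$. If $\ch_2(\E)=0$, then
$\nu_*\E$ is algebraic.
\end{proposition}

\pstep Fix a Gauduchon metric on $Y$. The map $\mu\mapsto\deg\nu^*L_\mu$
is a continuous homomorphism $\C^*\arrow\R$. We claim that it is
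non-zero, hence surjective. Choose an eigenvector $\ell$ of $\gamma$,
with eigenvalue $\alpha$, in the space of restrictions of linear forms to
$\pi^{-1}(Z)$. It defines a non-zero section of $\nu^*L_{1/\alpha}$. As a
function on the surface $\hat Y$, it vanishes over the origin and has no
isolated zeros. So this section has a non-empty zero divisor, and
$\deg\nu^*L_{1/\alpha}>0$.

\step2 Choose a filtration of $\E$ with non-zero torsion-free quotients
and of maximal length. By additivity of $\ch_2$ and
Proposition \ref{abelian}, it suffices to treat each quotient. Thus we
assume that $\E$ has no coherent subsheaves of intermediate rank. The
same is then true for the vector bundle $B=\E^{**}\otimes\nu^*L_\mu$,
which is therefore stable. Choose $\mu$ so that $\deg B=0$, and let
$\Theta$ be the anti-self-dual curvature given by
Theorem \ref{Buchdahl}. The real Chern class of $L_\mu$ vanishes, hence
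\[ \ch_2(\E)+\operatorname{length}(\E^{**}/\E)=\ch_2(B)
=-\frac1{8\pi^2}\int_Y\Tr(\Theta\wedge\Theta)
=-\frac1{8\pi^2}\|\Theta\|^2_{L^2}. \]
This gives the inequality. In the case of equality, $\E=\E^{**}$ and
$\Theta=0$. Then $\E=B\otimes\nu^*L_{1/\mu}$ is flat, and
Lemma \ref{pushforward} applies.\epf

\begin{proposition}\label{derivation}
A coherent sheaf $\F$ on $H$ which admits a Lee derivation $D$ is
algebraic.
\end{proposition}

\pstep If $f\F=0$, then
$\xi(f)\sigma=D(f\sigma)-fD\sigma=0$ for all local sections $\sigma$. So
the annihilator of $\F$ is $\xi$-stable, and the support of $\F$ is
invariant under the Lee flow. Its irreducible components $Z_i$ are
invariant as well. They have positive dimension, because $\xi$ has no
zeros. We use induction on the dimension $d$ of the support, starting
from $\F=0$.

Some product of the ideals $\I_{Z_i}$ annihilates $\F$. This gives a
finite $D$-stable filtration
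$\F\supset\I_{Z_{i_1}}\F\supset\I_{Z_{i_2}}\I_{Z_{i_1}}\F\supset\cdots$.
By Proposition \ref{abelian}, we may therefore assume that $\F$ is an
$\calo_Z$-module, where $Z$ is reduced, irreducible, invariant and of
dimension $d$.

\step2 The Lee flow lifts to the normalization $Y$, and $D$ induces a
derivation of $\E:=(\nu^*\F)^{**}$ along the lifted field, which we still
denote by $\xi$. The natural map $\F\arrow\nu_*\E$ commutes with the
derivations and is an isomorphism at a general point of $Z$. Its kernel
and cokernel are algebraic by induction. By Proposition \ref{abelian}, it
remains to show that $\nu_*\E$ is algebraic. For $d\geq3$ this is
Lemma \ref{pushforward}.

\step3 Let $d\leq2$. The singular set of $Y$ is finite and invariant
under a flow without fixed points. Hence $Y$ is smooth, and $\E$ is
locally free. If $d=1$, then $\xi$ trivializes $TY$, so $D$ defines a
holomorphic connection. It is flat, and Lemma \ref{pushforward} applies.

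If $d=2$, we use Bott's argument (\cite{Bott}). Since $\xi$ has no zeros,
there is a connection $\nabla$ on $\E$ with $\nabla^{0,1}=\bar\partial$
and $\nabla_\xi=D$ on holomorphic sections. In a holomorphic frame, its
matrix $\eta$ has type $(1,0)$ and $\eta(\xi)$ is holomorphic. Thus
$i_\xi\bar\partial\eta=0$. The curvature $\Theta$ has no $(0,2)$-part, so
$\Tr(\Theta\wedge\Theta)=\Tr(\bar\partial\eta\wedge\bar\partial\eta)$.
This is a form of top degree killed by $i_\xi$, hence it vanishes.
Therefore $\ch_2(\E)=0$, and Proposition \ref{surface} finishes the
proof.\epf

\section{Invariance on LCK manifolds with potential}

We can now state and prove the main result. Recall that $\Gamma$ acts on
$M$ through its quotient $\G$. On a general sheaf, for instance on
$L_\mu$, the action need not factor through $\G$.

\begin{theorem}\label{main}
Let $M\subset H$ be a compact LCK manifold with potential, of dimension
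$n\geq2$. Every coherent sheaf $\F$ on $M$ which admits a Lee derivation
carries an action of $\Gamma$, covering the action on $M$ and holomorphic
along the Lee flow, with the following properties.
\begin{description}
\item[(i)] The action on $H^q(M,\F)$ is trivial for all $q$.
\item[(ii)] The action is compatible with tensor products and duals, and
all morphisms between such sheaves are equivariant.
\item[(iii)] On a tensor bundle $B$, it is the natural action of $\G$.
In particular, $\G$ acts trivially on $H^q(M,B)$ for all $q$.
\end{description}
If $n\geq3$, every reflexive coherent sheaf on $M$ admits a Lee
derivation. If $n=2$, a holomorphic vector bundle $B$ admits one if and
only if $\ch_2(B)=0$.
\end{theorem}

\pstep By Proposition \ref{derivation}, $\F$ is algebraic. Now (i) is
Theorem \ref{trivial}. Part (ii) follows from Corollary \ref{functorial}
and the compatibility of the action with $\otimes_S$ and $\Hom_S$.

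\step2 Write $\calo_M=R^\an$ as in Remark \ref{ideal}. The module of
K\"ahler differentials $\Omega_R$ is a $\gamma$-module, and
$\Omega_R^\an=\Omega^1M$. The differential $d:R\arrow\Omega_R$ commutes
with $\gamma$, hence with $\Gamma$. Thus $g(dz_i)=d(z_i\circ A_g)$, that
is, $g$ acts on $\Omega^1M$ as the pullback by $A_g$. Together with (ii),
this proves (iii).

\step3 Algebraic sheaves admit Lee derivations. So the existence
statements follow from Lemma \ref{pushforward} and
Proposition \ref{surface}, with $Y=M$. The necessity of $\ch_2(B)=0$ was
shown in Step 3 of the proof of Proposition \ref{derivation}.\epf

\begin{remark}
One cannot replace ``reflexive'' by ``torsion-free''. A Lee derivation of
the ideal sheaf of a point would extend to its double dual $\calo_M$, and
induce a Lee derivation of a non-zero sheaf with finite support. This is
impossible, by Step 1 of the proof of Proposition \ref{derivation}.
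\end{remark}

\begin{corollary}\label{meromorphic}
Let $B$ be a holomorphic vector bundle on $M$, with $\ch_2(B)=0$ if
$n=2$. Then all saturated coherent subsheaves of $B$ and all meromorphic
sections of $B$ are $\Gamma$-invariant. In particular, all meromorphic
tensors and all singular holomorphic foliations on $M$ are
$\G$-invariant.
\end{corollary}

\pf A saturated subsheaf $\F\subset B$ is reflexive. If $n=2$, then
$\ch_2(\F)+\ch_2(B/\F)=0$, so both terms vanish by
Proposition \ref{surface}. In all cases Theorem \ref{main} (ii) applies
to the inclusion $\F\arrow B$. For a meromorphic section $\sigma$, apply
this to the saturated subsheaf of $\calo_M\oplus B$ which is generically
spanned by $(1,\sigma)$.\epf

\section{A characterization of the Zariski closure}

Since $\tilde M$ is connected and spans $\C^N$, the group $\G/\Z$ acts
faithfully on $M$. The following theorem shows that it is the largest
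group for which Theorem \ref{main} or Corollary \ref{meromorphic} can
hold. It also shows that the subgroup $\G/\Z\subset\Aut(M)$ depends
neither on the embedding nor on the $\Z$-covering.

\begin{theorem}\label{converse}
For a holomorphic automorphism $\phi$ of $M$, the following are
equivalent.
\begin{description}
\item[(a)] $\phi\in\G/\Z$.
\item[(b)] $\phi$ fixes every meromorphic tensor on $M$.
\item[(c)] $\phi^*B\cong B$ for every holomorphic vector bundle $B$ on
$M$ (with $\ch_2(B)=0$, if $n=2$).
\end{description}
\end{theorem}

\pstep We have already proved that (a) implies (b) and (c). For the
converse implications, we start with a criterion for a map to belong
to $\G$.

Work in an eigenbasis of $A_s$. If $\n=0$, put $\tau=0$ and $b=1$.
Otherwise, choose a linear form $a$ such that $a\circ A_s=\beta a$ for
some $\beta\in\C^*$, $b:=a\circ\n\neq0$ and $b\circ\n=0$, and put
$\tau=a/b$. In that case
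\[ \gamma a=\beta(a+b),\qquad\gamma b=\beta b,\qquad\gamma\tau=\tau+1. \]
In both cases define $y(z)=e^{-\tau(z)\n}z$. Since $\tilde M$ spans
$\C^N$, the function $\tau$ and the components $y_i$ are meromorphic on
$\tilde M$. They satisfy $\gamma y_i=\alpha_iy_i$. Let $J$ be the set of
all $i$ such that $y_i\not\equiv0$ on $\tilde M$.

Suppose that $\psi$ is a biholomorphism between open subsets of
$\tilde M$ such that, for some constants $s$ and $c_i$, $i\in J$,
\begin{equation}\label{criterion}
\begin{gathered}
\psi^*\tau=\tau+s,\qquad\psi^*y_i=c_iy_i,\\
\prod_{i\in J}c_i^{m_i}=1\quad\text{whenever}\quad
\prod_{i\in J}\alpha_i^{m_i}=1,\quad m_i\in\Z.
\end{gathered}
\end{equation}
Then $\alpha_i\mapsto c_i$ extends to a character $\chi$ of $\C^*$, and
\[ \psi(z)=e^{(\tau(z)+s)\n}\chi(A_s)y(z)=A_{(\chi,s)}z. \]
So it suffices to check \eqref{criterion} for a local lift $\psi$
of $\phi$.

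\step2 Assume (b), and let $\psi$ be a lift of $\phi$ on a connected open
set. The forms $d\tau$ and $dy_i/y_i$ descend to $M$. So do the functions
$\prod y_i^{m_i}$ with $\prod\alpha_i^{m_i}=1$. Their invariance under
$\psi$ is precisely \eqref{criterion}. Thus (b) implies (a).

\step3 For the last implication, we need to describe the root spaces
$\mathcal R_\lambda$ of $\gamma$ on $\calo(\tilde M)$. We claim that they
are finite-dimensional, that $\mathcal R_1=\C$, and that
$\mathcal R_\lambda=0$ for all other $\lambda$ with $|\lambda|\geq1$.

Since $n\geq2$, holomorphic functions on $\tilde M$ extend to the
normalization $\hat M$ of $\tilde M\cup\{0\}$. In particular, they are
bounded near $0$. This excludes eigenfunctions with $|\lambda|>1$, and
solutions of $\gamma f=f+1$. If $\gamma f=\lambda f$ with $|\lambda|=1$,
then $|f|$ descends to $M$, and $f$ is constant by the maximum principle.

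Finally, $\calo(\tilde M)$ embeds in the stalk $Q$ at $0$ of the direct
image of $\calo_{\hat M}$. This is a finite module over the local ring
$(\calo_{\C^N,0},\m)$. The space $\m^jQ/\m^{j+1}Q$ is a quotient of
$S_j\otimes Q/\m Q$, so there is $j_0$ such that $\lambda$ is not an
eigenvalue on it for any $j\geq j_0$. By Krull's theorem,
$\mathcal R_\lambda$ injects into the finite-dimensional space
$Q/\m^{j_0}Q$.

\step4 From now on, assume (c). We show that $\phi$ lifts to $\tilde M$.
Let $\vartheta\in H^1(M,\Z)$ be the class of the covering. By the
exponential sequence, $H^1(M,\Z)$ embeds in $H^1(M,\calo_M)$ as the
kernel of the map to $\operatorname{Pic}(M)$. This map sends the classes
$t\vartheta$, $t\in\C$, to the bundles $L_\mu|_M$. By (c), all complex
multiples of $\phi^*\vartheta-\vartheta$ lie in the countable group
$H^1(M,\Z)$. Hence $\phi^*\vartheta=\vartheta$, and $\phi$ lifts to an
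automorphism $\psi$ of $\tilde M$ commuting with $A$.

\step5 We prove that
\begin{equation}\label{cyclic}
\psi^*f\in\C[\gamma^{\pm1}]f\qquad\text{for all }\lambda
\text{ and all }f\in\mathcal R_\lambda.
\end{equation}
We may assume $f\neq0$ and $|\lambda|<1$. Put $k=\dim\mathcal R_\lambda$,
\[ V=\C[\gamma^{\pm1}]/(\gamma^{-1}-\lambda)^k,\qquad
\V=\underline V|_M. \]
The analogue of \eqref{covering} for $\tilde M\arrow M$ embeds the
cokernel of $\gamma-1$ on $V\otimes\calo(\tilde M)$ into $H^1(M,\V)$. The
map $h\mapsto1\otimes h$ identifies this cokernel with
$\calo(\tilde M)/(\gamma-\lambda)^k\calo(\tilde M)$. The space
$\mathcal R_\lambda$ injects into this quotient: if
$(\gamma-\lambda)^kh\in\mathcal R_\lambda$, then
$h\in\mathcal R_\lambda$, and so $(\gamma-\lambda)^kh=0$. We thus have
$\mathcal R_\lambda\subset H^1(M,\V)$. Let
\[ 0\arrow\V\arrow B_f\arrow\calo_M\arrow0 \]
be the extension with class $f$. Its real Chern classes vanish. The lift
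$\psi$ identifies $\phi^*\V$ with $\V$ and $\phi^*B_f$ with
$B_{\psi^*f}$. By (c), $B_f\cong B_{\psi^*f}$.

A morphism $\V\arrow\calo_M$ is an equivariant linear map
$V\arrow\calo(\tilde M)$. It vanishes, since $\mathcal R_{1/\lambda}=0$.
An endomorphism of $\V$ is an equivariant linear map
$V\otimes V^*\arrow\calo(\tilde M)$, and takes values in
$\mathcal R_1=\C$. Hence it is an endomorphism of the cyclic
representation $V$, that is, an element of $\C[\gamma^{\pm1}]$.
Therefore the isomorphism $B_f\cong B_{\psi^*f}$ preserves $\V$, acts on
it as a Laurent polynomial $p(\gamma)$, and acts on $\calo_M$ as a
constant $c\neq0$. Comparing the extension classes, we get
$c\,\psi^*f=p(\gamma^{-1})f$. This proves \eqref{cyclic}.

\step6 By \eqref{cyclic}, every eigenfunction of $\gamma$ in
$\calo(\tilde M)$ is an eigenfunction of $\psi^*$. So $\psi^*$ acts as a
scalar on each eigenspace of $\gamma$. The functions $b^N$ and $b^Ny_i$
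are holomorphic eigenfunctions, which gives $\psi^*y_i=c_iy_i$. If
$\prod\alpha_i^{m_i}=1$, then $\prod y_i^{m_i}$ is a ratio of two
holomorphic eigenfunctions with the same eigenvalue. It is therefore
$\psi$-invariant, and $\prod c_i^{m_i}=1$.

Finally, if $\n\neq0$, then \eqref{cyclic} gives $\psi^*a=ca+c'b$ for
some constants $c,c'$. Applying $\gamma-\beta$, we get $\psi^*b=cb$. Thus
$c\neq0$ and $\psi^*\tau=\tau+c'/c$. We have verified \eqref{criterion},
so (c) implies (a).\epf

Meromorphic tensors in (b) cannot be replaced by holomorphic ones, even
if the higher cohomology of tensor bundles is taken into account.

\begin{example}\label{scroll}
Let $\Lambda_1,\Lambda_2$ be line bundles of degree $-3$ on an elliptic
curve $C$, such that $\Lambda=\Lambda_1\otimes\Lambda_2^{-1}$ has
infinite order. Let $\tilde M$ be the complement of the zero section in
$\Lambda_1\oplus\Lambda_2$. The sections of the very ample bundles
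$\Lambda_i^{-1}$ embed $\tilde M$ in $\C^6\setminus0$ as the cone over a
smooth scroll. For $A=\frac12\Id$ we obtain a Vaisman threefold $M$ with
$\G=\C^*$. The torus $\mathbb T=(\C^*)^2$ acts on $\tilde M$ by scaling
the two summands, and $\G$ is its diagonal. We claim that all of
$\mathbb T$ acts trivially on $H^q(M,B)$, for every tensor bundle $B$ and
every $q$.

The projection $p:M\arrow C$ is the bundle associated with the principal
$\mathbb T$-bundle of $(\Lambda_1,\Lambda_2)$, and its fiber is the Hopf
surface $Y=(\C^2\setminus0)/\langle\frac12\Id\rangle$. Since $TC$ is
trivial, $B$ has a $\mathbb T$-invariant filtration whose quotients $B'$
are tensor products of copies of $T_{M/C}$ and its dual. The bundle
$R^jp_*B'$ is associated with the holomorphic representation
$H^j(Y,B'|_Y)$ of $\mathbb T$. By Theorem \ref{main} for $Y$, this
representation is a sum of characters $(t_1/t_2)^m$. Accordingly,
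$R^jp_*B'$ is a sum of line bundles $\Lambda^m$, on which $\mathbb T$
acts by these characters. For $m\neq0$, the bundle $\Lambda^m$ has no
cohomology. By the Leray spectral sequence, the only weight of
$\mathbb T$ on $H^q(M,B)$ is the trivial one, which proves the claim.
\end{example}

\section{An application: symmetries of small deformations}

The group $\Z$ meets every component of its Zariski closure, so $\G/\Z$
is a connected commutative Lie group. Its maximal compact subgroup $K$ is
a torus, which contains the Lee flow for imaginary $t$. When $A$ is
diagonalizable, the whole Lee flow is relatively compact modulo
$\langle A\rangle$, hence $K$ contains both the Lee and the anti-Lee
flows of the Vaisman manifold $M$. A small deformation of a Vaisman
manifold need not be Vaisman, but these symmetries survive.

\begin{theorem}\label{deform}
Let $M\subset H$ be a compact LCK manifold with potential. Every complex
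structure sufficiently close to that of $M$ is isomorphic to a
$K$-invariant one. In particular, $K$ acts faithfully, by
biholomorphisms, on all small deformations of $M$.
\end{theorem}

\pf Choose a $K$-invariant Hermitian metric, and let $\mathsf G$ be the
Green operator on $TM$-valued forms. By Kuranishi's theorem
(\cite{Kuranishi}), every nearby complex structure is isomorphic to one
given by a form $\sigma\in\Lambda^{0,1}(M)\otimes TM$ which is the unique
small solution of
\[ \sigma=h+\tfrac12\bar\partial^*\mathsf G[\sigma,\sigma] \]
for some small harmonic form $h$. By Theorem \ref{main} (iii), $K$ acts
trivially on $H^1(M,TM)$, so $h$ is $K$-invariant. The operators in the
equation commute with $K$. By uniqueness, $\sigma$ is $K$-invariant as
well.\epf

\end{document}
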